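\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\NNN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{On-line validity without reversing time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We revisit the theorem of Vovk, Nouretdinov, and Gammerman
  that smoothed conformal $p$-values computed on-line
  are independent and uniformly distributed.
  Its standard proof has two ingredients:
  (1) a backward filtration, in which one conditions on all future observations;
  (2) the randomized probability integral transform,
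  usually either quoted or established by an analysis of quantiles and atoms.
  We prove the theorem in full generality in two paragraphs.
  Uniformity follows from the fact that each of $k+1$ IID points without ties
  is equally likely to come last.
  Independence follows from the fact that the $p$-values already output
  stay independent of the current summary of the data.
  We also give a short proof of the companion theorem
  on the universality of conformal predictors.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\zeta_1,\zeta_2,\ldots$ be observations arriving one at a time,
and let $S_n$ be a sufficient summary of the first $n$ of them.
Conformal prediction assigns a score to $\zeta_n$
and converts it into a $p$-value $p_n$
using the conditional distribution of the score given $S_n$.
The main result of Vovk, Nouretdinov, and Gammerman (\cite{VNG}, Theorem~1)
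is that $p_1,p_2,\ldots$ are independent and uniform on $[0,1]$,
although they are computed from overlapping data.
It explains why the classical prediction intervals of linear regression,
among many others, err with the nominal long-run frequency.

The standard proof of independence is due to Vovk \cite{vovk2002};
general versions are given in \cite{ALRW}, Section~8.7, and \cite{VNG}, Appendix~A.
It reverses time:
$p_n$ is shown to be uniform given $S_n$ and the whole future,
and these determine all later $p$-values.
In effect, Rosenblatt's transformation \cite{rosenblatt} is applied to the data read backwards.
This is the simplest earlier proof known to us,
and it is also the route taken
by Angelopoulos, Barber, and Bates (\cite{ABB}, Theorem~8.2) for exchangeable data
and by Lardy and P\'erez-Ortiz (\cite{LP}, Theorem~1) for group-invariant data.
In the general case it relies on the randomized probability integral transform
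\cite{ferguson,brockwell,ruschendorf},
whose verification for distributions with atoms is left to the reader in \cite{VNG}.

We replace both parts of this argument.
For independence, we notice that the statement
\begin{equation}\label{eq:invariant}
  p_1,\ldots,p_n,S_n \text{ are independent}
\end{equation}
passes from $n-1$ to $n$ directly, with no reference to later observations.
For uniformity, we read the $k$th moment of $p_n$
as the probability that a given one of $k+1$ IID points comes last in a linear order.
This probability is $1/(k+1)$ whether or not the score has atoms.
Apart from the basic rules of conditioning and Fubini's theorem,
the only result used is the Weierstrass approximation theorem.

These ideas have antecedents.
Statement (\ref{eq:invariant}) is a consequence of the backward argument,
and it is recorded as such in \cite{LP};
our point is that it can be used instead of that argument.
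An induction of the same shape,
with an output that is independent of the new state,
is familiar from Burke's theorem on queues \cite{burke}.
The description of a randomized $p$-value by a lexicographic order
is that of Gurevich and Vovk (\cite{GV}, Section~5).
The uniformity of the rank of a point among IID copies, with ties broken at random,
is the basis of Monte Carlo tests (see, e.g., \cite{saad}),
and for continuous distributions our moment identity is folklore.
We have not seen the theorem proved from these ingredients before.

Section~\ref{sec:conformal} gives the definitions
and states the theorem together with the second result of \cite{VNG}, on universality.
Both are proved in Appendix~A, which can be read straight after Section~\ref{sec:conformal}.
Section~\ref{sec:comparison} compares the new proof with the standard one,
and Section~\ref{sec:conclusion} sums up.

\section{Conformal prediction}
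\label{sec:conformal}

The setting is that of \cite{VNG}, Section~3.
All functions are understood to be measurable,
and $U$ is the uniform distribution on $[0,1]$.

\subsection*{Summaries}

The observations take values in a Luzin space $Z$,
and a \emph{model} $\PPP$ is a family of probability distributions on $Z^{\infty}$.
We are given statistics $S_n:Z^n\to\Sigma_n$, with $\Sigma_0$ a single point,
and we also write $S_n$ for the random element $S_n(\zeta_1,\ldots,\zeta_n)$.

\begin{definition}
  The sequence $(S_n)$ is \emph{ATTS} if it has the following two properties.
  \begin{itemize}
  \item
    \emph{Algebraic transitivity:}
    for $n\ge2$, $S_n$ is a function of $(S_{n-1},\zeta_n)$.
  \item
    \emph{Total sufficiency:}
    each $S_n$ is sufficient for $\PPP$ and, under each $P\in\PPP$,
    the past $(\zeta_1,\ldots,\zeta_n)$ is independent
    of the future $(\zeta_{n+1},\zeta_{n+2},\ldots)$ given $S_n$.
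  \end{itemize}
\end{definition}

An ATTS sequence is fixed from now on.
For IID observations, for example,
$S_n$ can be the multiset of the first $n$ observations.

\subsection*{Validity}

A \emph{nonconformity measure} is a sequence of functions $A_n:\Sigma_{n-1}\times Z\to\R$,
and the $n$th \emph{score} is $\alpha_n:=A_n(S_{n-1},\zeta_n)$.
Let $\mu_{n,s}$ be a regular conditional distribution of $\alpha_n$ given $S_n=s$;
by sufficiency, it can be taken the same for all $P\in\PPP$.
For $\tau_n\in[0,1]$, the $n$th \emph{$p$-value} is
\begin{equation}\label{eq:p}
  p_n
  :=
  \mu_{n,S_n}\bigl((\alpha_n,\infty)\bigr)
  +
  \tau_n\,\mu_{n,S_n}\bigl(\{\alpha_n\}\bigr).
\end{equation}
It is a measurable function of $(S_n,\alpha_n,\tau_n)$, by Fubini's theorem for kernels.

\begin{theorem}[\cite{VNG}, Theorem~1]\label{thm:1}
  Let $(\zeta_1,\zeta_2,\ldots)\sim P\in\PPP$,
  and let $(\tau_1,\tau_2,\ldots)\sim U^{\infty}$ be independent of the observations.
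  Then $(p_1,p_2,\ldots)\sim U^{\infty}$.
\end{theorem}

In regression, $Z=\R^K\times\R$ and $\zeta_n=(\mathbf{x}_n,y_n)$.
Write $p_n(y)$ for the value of (\ref{eq:p}) when the response $y_n$ is replaced by $y$.

\begin{definition}
  At step $n$ and significance level $\epsilon\in(0,1)$,
  the \emph{smoothed conformal predictor} outputs the region $\{y\in\R:p_n(y)>\epsilon\}$.
  The \emph{conformal predictor} does the same with $\tau_n:=1$.
\end{definition}

An \emph{error} occurs when the region misses $y_n$, that is, when $p_n\le\epsilon$.
The strong law of large numbers therefore gives the following.

\begin{corollary}
  Under the assumptions of Theorem~\ref{thm:1},
  a smoothed conformal predictor errs independently at different steps,
  each time with probability $\epsilon$,
  and its frequency of error tends to $\epsilon$ almost surely.
\end{corollary}

\subsection*{Universality}

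A general \emph{confidence predictor} $\Gamma$ maps
$\zeta_1,\ldots,\zeta_{n-1},\mathbf{x}_n$ to regions $\Gamma_n^{\epsilon}\subseteq\R$,
$\epsilon\in(0,1)$,
such that $\Gamma_n^{\delta}\subseteq\Gamma_n^{\epsilon}$ for $\delta>\epsilon$.
Let $\NNN$ be any set of steps.

\begin{definition}
  We call $\Gamma$ \emph{weakly valid for $n\in\NNN$}
  if $P(y_n\notin\Gamma_n^{\epsilon})=\epsilon$
  for all $n\in\NNN$, $\epsilon\in(0,1)$, and $P\in\PPP$.
  We call it \emph{invariant} if $\Gamma_n^{\epsilon}=\Gamma_n^{\epsilon}(S_{n-1},\mathbf{x}_n)$,
  in the sense that the indicator of $y\in\Gamma_n^{\epsilon}$
  is a function of $(S_{n-1},\mathbf{x}_n,y)$.
\end{definition}

The statistic $S_n$ is \emph{boundedly complete}
if every bounded $f(S_n)$ with mean zero under all $P\in\PPP$
vanishes almost surely under all $P\in\PPP$.

\begin{theorem}[\cite{VNG}, Theorem~2]\label{thm:2}
  Let $S_n$ be boundedly complete for $n\in\NNN$,
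  and let $\Gamma$ be invariant and weakly valid for $n\in\NNN$.
  Then some conformal predictor $\Gamma^{\dagger}$ satisfies
  $(\Gamma^{\dagger})_n^{\epsilon}\subseteq\Gamma_n^{\epsilon}$
  for all $n\in\NNN$ and $\epsilon\in(0,1)$.
\end{theorem}

In \cite{VNG}, where a step towards this result is attributed to Takeuchi,
the inclusion is asserted for almost all data;
with our choice of the distributions $\mu_{n,s}$ it holds for all data.
We keep the score used in \cite{VNG}
and observe that, by Basu's argument \cite{basu}, it already is its own $p$-value.
For exchangeable data and a single significance level,
a related derivation from the Neyman structure of tests
is given by Tibshirani, Barber, and Ramdas (\cite{TBR}, Section~3).

\section{The backward and forward arguments}
\label{sec:comparison}

\subsection*{What is removed}

The proof of Theorem~\ref{thm:1} in \cite{VNG} works with the decreasing $\sigma$-algebras
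\[
  \GGG_n:=\sigma(S_n,\zeta_{n+1},\tau_{n+1},\zeta_{n+2},\tau_{n+2},\ldots).
\]
One lemma says that $p_n$ is uniform given $\GGG_n$,
another says that $p_n$ is $\GGG_{n-1}$-measurable,
and an induction with iterated conditional expectations combines them.
To complete the first lemma one still has to prove
that (\ref{eq:p}) is uniform when $\mu_{n,s}$ is arbitrary.
The usual way (\cite{ruschendorf}, Proposition~2.1)
is to locate a quantile, decompose the event $p_n\le\epsilon$ around it,
and treat separately the cases where it is and is not an atom.
Table~\ref{tab:comparison} shows what takes the place of these steps.
The one thing we use that the standard proof does not
is that a distribution on $[0,1]$ is determined by its moments.

\begin{table}[ht]
\centering
\caption{The two proofs of Theorem~\ref{thm:1}.}
\label{tab:comparison}
\medskip
\begin{tabular}{lll}
\hline
 & Backward argument & Forward argument\\
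\hline
Data used at step $n$ & past, present, and future & past and present\\
$p_n$ is shown uniform given & $\GGG_n$ & $S_n$\\
Uniformity comes from & quantiles, with two cases & one symmetry\\
Independence comes from & a filtration and two lemmas & one conditional independence\\
\hline
\end{tabular}
\end{table}

\subsection*{Feedback from past $p$-values}

The forward argument also covers a situation in which the backward one breaks down.
Let the $n$th nonconformity function be $A_n(u,s,\zeta)$,
with an extra argument $u\in[0,1]^{n-1}$.
For fixed $u$, let $p_n^u$ be the $p$-value (\ref{eq:p}) determined by $A_n(u,\cdot,\cdot)$.
To make it jointly measurable in $u$ and the data,
we obtain $\mu_{n,s}$ for all $u$
from one regular conditional distribution of $(\zeta_1,\ldots,\zeta_n)$ given $S_n=s$.
Now define recursively $p_n:=p_n^u$ with $u:=(p_1,\ldots,p_{n-1})$.
This allows, for instance, switching to another score after a run of errors.

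\begin{proposition}\label{prop:feedback}
  Theorem~\ref{thm:1} remains true for these $p$-values.
\end{proposition}

To see what goes wrong with the backward argument,
take real IID observations with a continuous distribution and multisets as summaries.
Let the second score be $\zeta_2$,
and let the third be $\zeta_3$ if $p_2<1/2$ and $-\zeta_3$ otherwise.
When $\zeta_3$ is the largest of the three observations,
$p_3$ is almost surely $\tau_3/3$ if $\zeta_2>\zeta_1$ and $(2+\tau_3)/3$ if $\zeta_2<\zeta_1$.
The order of $\zeta_1$ and $\zeta_2$ is independent of $\GGG_2$,
so $p_3$ is not $\GGG_2$-measurable.

\section{Conclusion}
\label{sec:conclusion}

Each step of on-line conformal prediction
turns the old summary, the new observation, and a random number
into a $p$-value and a new summary, which are independent of each other.
The next observation is linked to the past only through the summary,
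so a $p$-value that is independent of the summary
is independent of everything computed later.
Theorem~\ref{thm:1} needs nothing more.

\appendix
\section*{Appendix~A: Proofs}

\subsection*{Proof of Theorem~\ref{thm:1}}

\emph{Step 1: $p_n$ is uniform and independent of $S_n$.}
Given $S_n=s$, the pair $(\alpha_n,\tau_n)$ has distribution $\nu:=\mu_{n,s}\times U$.
Order $\R\times[0,1]$ linearly by setting $(a',t')\prec(a,t)$
if $a'>a$, or if $a'=a$ and $t'<t$.
Then (\ref{eq:p}) reads $p_n=r(\alpha_n,\tau_n)$, where $r(w):=\nu\{v:v\prec w\}$.
Draw $W_0,\ldots,W_k$ independently from $\nu$.
Their second coordinates are almost surely distinct,
so exactly one of the points comes last,
and by symmetry each is equally likely to do so.
Hence, for every $k\ge1$,
\[
  \int r^k\,d\nu
  =
  \Prob(W_1\prec W_0,\ldots,W_k\prec W_0)
  =
  \frac{1}{k+1}
  =
  \int_0^1 u^k\,du.
\]
Since polynomials are dense in $C[0,1]$,
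the conditional distribution of $p_n$ given $S_n=s$ is $U$, whatever $s$ is.

\medskip

\noindent
\emph{Step 2: $p_1,\ldots,p_n,S_n$ are independent.}
For $n=1$ this is Step~1.
Let $n\ge2$, assume the claim for $n-1$, and put $\pi:=(p_1,\ldots,p_{n-1})$.
By total sufficiency and the assumption on the $\tau_i$,
the four random elements $(\zeta_i)_{i<n}$, $(\tau_i)_{i<n}$, $\zeta_n$, $\tau_n$
are independent given $S_{n-1}$.
As $\pi$ is a function of the first two, for every Borel set $B$ we have
\[
  \Prob(\pi\in B\mid S_{n-1},\zeta_n,\tau_n)
  =
  \Prob(\pi\in B\mid S_{n-1})
  =
  \Prob(\pi\in B)
  \quad\text{a.s.},
\]
the last equality being the inductive assumption.
So $\pi$ is independent of the triple $(S_{n-1},\zeta_n,\tau_n)$.
By algebraic transitivity $(p_n,S_n)$ is a function of this triple,
and by Step~1 its two components are independent.
Thus $\pi$, $p_n$, $S_n$ are independent, which completes the induction.
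In particular, $(p_1,\ldots,p_n)\sim U^n$ for all $n$.
\qed

\subsection*{Proof of Theorem~\ref{thm:2}}

For $n\notin\NNN$ take $A_n:=0$.
For $n\in\NNN$ define
\[
  q(s,(\mathbf{x},y))
  :=
  \inf\{\delta\in\mathbb{Q}\cap(0,1): y\notin\Gamma_n^{\delta}(s,\mathbf{x})\},
  \qquad
  \inf\emptyset:=1,
\]
and take $A_n:=1-q$.
Write $q_n:=q(S_{n-1},\zeta_n)$.
The regions are nested, so for all data and all $\epsilon\in(0,1)$,
\begin{equation}\label{eq:sandwich}
  q_n<\epsilon
  \;\Longrightarrow\;
  y_n\notin\Gamma_n^{\epsilon}
  \;\Longrightarrow\;
  q_n\le\epsilon.
\end{equation}
Weak validity gives $P(q_n<\epsilon)\le\epsilon\le P(q_n\le\epsilon)$ for all $\epsilon$.
Hence $q_n$, and with it $\alpha_n=1-q_n$, is uniform under every $P\in\PPP$.

For a Borel set $B$, sufficiency provides a bounded version
of $P(\alpha_n\in B\mid S_n)-U(B)$ that does not depend on $P$.
It has mean zero under every $P$,
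so by bounded completeness it vanishes almost surely.
We may therefore take $\mu_{n,s}:=U$ for all $s$,
and then (\ref{eq:p}) becomes $p_n=q_n$.
If $y_n\in(\Gamma^{\dagger})_n^{\epsilon}$, then $q_n>\epsilon$,
and (\ref{eq:sandwich}) gives $y_n\in\Gamma_n^{\epsilon}$.
\qed

\begin{remark}
  Any other version of $\mu_{n,s}$ equals $U$
  outside a set of summaries that is null under every $P\in\PPP$
  (compare the two on half-lines with rational end-points).
  So if the version is prescribed in advance,
  the final implication holds for almost all $(\zeta_1,\ldots,\zeta_n)$,
  which is the conclusion reached by the proof in \cite{VNG}.
\end{remark}

\subsection*{Proof of Proposition~\ref{prop:feedback}}

We again prove by induction that $p_1,\ldots,p_n,S_n$ are independent with each $p_i$ uniform.
Exactly as in Step~2, $\pi$ is independent of $(S_{n-1},\zeta_n,\tau_n)$.
Hence the conditional distribution of $(p_n,S_n)$ given $\pi=u$
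is the distribution of $(p_n^u,S_n)$.
By Step~1 this is the product of $U$ and the distribution of $S_n$, for every $u$.
\qed

\end{document}
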